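\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tp}{\mathrm{t}}
\DeclareMathOperator{\Tr}{Tr}

\title{Exact entanglement hamiltonians of an interval\\ in massless harmonic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly the entanglement hamiltonian of $L$ consecutive sites in the
ground state of the massless harmonic chain, for every finite $L$. The block may lie in
the infinite line, in a circle, or next to a Dirichlet boundary of the semi-infinite
line or of a segment; in a finite chain it covers at most half of the system. The
entanglement hamiltonian has the same normal modes as the nearest neighbour
discretisation of the conformal field theory expression, and its single particle
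energies are logarithms of ratios of Fredholm determinants. From this solution we obtain
the large $L$ profiles of all the long range couplings, we prove the sum rules conjectured
from numerical data by Di Giulio and Tonni, and we show that on smooth field
configurations the conformal result is reached with an error $O(1/L^2)$. On the infinite
and semi-infinite lines we also derive the scaling curve of the entanglement spectrum
and the quantisation condition for its low-lying levels.
\end{abstract}

\tableofcontents

%======================================================================
\section{Introduction}
\label{sec:intro}

Everything that a quantum state says about a spatial region $A$ is encoded in the
entanglement hamiltonian $K_A$, defined by writing the reduced density matrix as
$\rho_A\propto\ee^{-K_A}$ \cite{pe-rev,ch-rev,eh-rev}. Closed expressions for this
operator are rare. The theorem of Bisognano and Wichmann \cite{bw} gives one for a half
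space in the vacuum of a relativistic field theory, and in a conformal field theory (CFT)
it can be transported to a few other regions \cite{hl,chm,ct}. For the massless scalar
field in $1+1$ dimensions and an interval $A=(0,1)$, whose length we take as the unit,
the result is
\begin{equation}
\label{cft}
K_A^{\rm CFT}=\frac12\int_0^1\beta(x)\,\big[\,\Pi(x)^2+\Phi'(x)^2\,\big]\,dx\,.
\end{equation}
The weight is $\beta(x)=2\pi x(1-x)$ in the infinite line and $\beta(x)=\pi(1-x^2)$ when
$A$ is adjacent to the boundary of the semi-infinite line. It is trigonometric in a
circle or in a segment.

On a lattice $K_A$ couples sites at all distances, and the emergence of a local
expression is not obvious. The best understood case is the free fermion chain, whose
reduced correlation matrix commutes with a tridiagonal matrix
\cite{slepian,grunbaum,peschel04}. Using the asymptotic results of Slepian
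\cite{slepian}, Eisler and Peschel \cite{ep17,ep18} wrote the entanglement hamiltonian of a
long interval as a power series in that matrix. The CFT weight is recovered by summing
over the hopping range \cite{abch,etp}. Commuting operators are now known for many
inhomogeneous fermionic chains as well \cite{bbepv,bes}.

Less is known for the harmonic chain. The massive half chain is solvable \cite{pc}, and
analytic results exist for blocks at large mass \cite{edtp,grt}. In the massless regime,
Di Giulio and Tonni \cite{dt} found numerically that the rescaled couplings approach
limiting profiles, and that certain sums of these profiles reproduce $\beta(x)$ (see also
\cite{abch}). They also observed a scaling curve for the single particle spectrum, and
gap ratios in agreement with boundary CFT \cite{lauchli,ct}. They left open the analytic
determination of the profiles, of their sums and of the curve, and the extension to the
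circle. The later studies of the massless lattice problem that we know of
\cite{edtp,jt,grt} are numerical too. There has been recent analytic progress in the
continuum \cite{baranov,af}, where in particular the commutation of \eqref{cft} with
$\rho_A$ has been checked directly \cite{baranov}.

In this paper we solve the massless lattice problem at finite size. Let $\widehat K_0$
be the chain hamiltonian restricted to $A$, with each site and each bond weighted by the
value of $\beta$ at its position. Operators of this kind are commonly used as
approximations \cite{gmcd,eh-rev}. We show that $\widehat K_0$ has exactly the normal
modes of the entanglement hamiltonian, and that a mode of frequency $\lambda$ for
$\widehat K_0$ has entanglement energy
\begin{equation}
\label{main}
\varepsilon=\log\frac{\det(1+\lambda B)}{\det(1-\lambda B)}
\end{equation}
where $B$ is the explicit positive integral operator \eqref{B}, whose trace is $1/2$.
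This identity holds for each number of sites $L$, whereas its fermionic counterpart in
\cite{ep17} is asymptotic. It expresses the entanglement hamiltonian as a convergent
series with positive coefficients, whose first term is $\widehat K_0$. From it we
derive the profiles, the sum rules and the spectral properties observed in \cite{dt}. We also
obtain \eqref{cft} as the limit of the full lattice quadratic form, with an error
$O(1/L^2)$ and with no truncation of the range of the couplings.

The plan is the following. In \S\ref{sec:setup} we fix the notation and recall the
conjectures of \cite{dt}. In \S\ref{sec:line} we derive \eqref{main} and its consequences
for the infinite line and the circle. Dirichlet boundaries are treated in
\S\ref{sec:dir}, and \S\ref{sec:concl} contains our conclusions. Two auxiliary results
are proved in Appendices~\ref{app:det} and~\ref{app:low}.

%======================================================================
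\section{Entanglement hamiltonians in the harmonic chain}
\label{sec:setup}

We consider the ground state of
\begin{equation}
\widehat H=\frac12\sum_i\big[\,\hat p_i^2+\omega^2\hat q_i^2+(\hat q_{i+1}-\hat q_i)^2\,\big]
\qquad\qquad[\hat q_i,\hat p_j]=\ii\,\delta_{ij}
\end{equation}
and the block $A=\{1,\dots,L\}$. Let $Q_A$ and $P_A$ be the $L\times L$ matrices with
entries $\langle\hat q_i\hat q_j\rangle$ and $\langle\hat p_i\hat p_j\rangle$. The
entanglement hamiltonian is $\widehat K_A=K_A(\hat q,\hat p)$, where
\cite{pe-rev,ch-rev}
\begin{equation}
\label{MN}
K_A(q,p)=\frac12\big(q^\tp Mq+p^\tp Np\big)
\qquad M=Q_A^{-1}f(Y)\qquad N=f(Y)\,P_A^{-1}
\end{equation}
with
\begin{equation}
Y=P_A^{-1}Q_A^{-1}\qquad\qquad
f(y)=\frac1{\sqrt y}\,\log\frac{2+\sqrt y}{2-\sqrt y}\,.
\end{equation}
This is the formula used in \cite{dt}, rewritten in terms of $Q_A^{-1}$ as in
\cite{baranov,af}. The function $f$ is analytic for $|y|<4$ and $f(0)=1$. An eigenvalue
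$y$ of $Y$ corresponds to the single particle entanglement energy
$\varepsilon=\sqrt y\,f(y)$.

The massless regime is defined as the limit $\omega\to0$ at fixed $L$. In a translation
invariant chain $Q_A$ diverges in this limit, but we will show that $M$ and $N$ converge.

The analysis of \cite{dt} rests on two statements supported by numerical data. The first is
the existence of the limits
\begin{equation}
\label{profiles}
\mu_k(x)=\lim_{L\to\infty}\frac{M_{i,i+k}}{L}\qquad
\nu_k(x)=\lim_{L\to\infty}\frac{N_{i,i+k}}{L}\qquad\quad\frac iL\to x\in(0,1)\,.
\end{equation}
The second is the set of sum rules
\begin{equation}
\label{sumrules}
\nu_0+2\sum_{k\geqslant1}\nu_k=\beta\qquad\quad
\mu_0+2\sum_{k\geqslant1}\mu_k=0\qquad\quad
\sum_{k\geqslant1}k^2\mu_k=-\beta\,.
\end{equation}
We prove both. They do not by themselves imply \eqref{cft}, because in a gradient
expansion the second sum is multiplied by $L^2$, so that the corrections to
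\eqref{profiles} matter. We therefore also study $K_A(q,p)$ itself, for vectors $q$ and
$p$ that sample smooth fields. This number is the increase of
$\langle\widehat K_A\rangle$ when the ground state is displaced by $(q,p)$.

%======================================================================
\section{Interval in the infinite line and in the circle}
\label{sec:line}

In this section the chain is periodic with $\cL$ sites and $2\leqslant L\leqslant\cL/2$.
The infinite line is included as the case $\cL=\infty$. We set
$\alpha=\pi L/\cL\in[0,\pi/2]$, and the limit $L\to\infty$ is always taken at fixed
$\alpha$. The correlators are given in \S\ref{sec:corr}, the entanglement hamiltonian is
obtained in \S\ref{sec:eh} and its spectrum is studied in \S\ref{sec:spec}.

\subsection{Correlators}
\label{sec:corr}

With $\omega_n^2=\omega^2+4\sin^2(\pi n/\cL)$, the correlators of two sites at distance
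$r$ are
\begin{equation}
\label{corr}
Q(r)=\frac1{2\cL}\sum_{n=0}^{\cL-1}\frac{\cos(2\pi nr/\cL)}{\omega_n}\qquad
P(r)=\frac1{2\cL}\sum_{n=0}^{\cL-1}\omega_n\cos(2\pi nr/\cL)
\end{equation}
and the sums become integrals on the line. Introduce the central difference
\begin{equation}
\delta\Psi(s)=\Psi(s+\tfrac12)-\Psi(s-\tfrac12)\,.
\end{equation}
Since $\sum_{n=0}^{\cL-1}\sin(\pi nj/\cL)=\cot(\pi j/2\cL)$ for odd $j$, at $\omega=0$
we have
\begin{equation}
\label{PC}
P(s)=\frac{\delta C(s)}{2\pi}\qquad\qquad C(s)=\frac\pi\cL\cot\frac{\pi s}\cL
\end{equation}
with $C(s)=1/s$ on the line. We use \eqref{PC} to define $P(s)$ for complex $s$. The
matrix $P_A$ remains positive definite at $\omega=0$, because only the mode $n=0$ has
vanishing frequency and $A$ is not the whole chain.

Let $\nabla$ be the $(L-1)\times L$ matrix defined by $(\nabla q)_i=q_{i+1}-q_i$. Consider
the covariance matrix of the variables $(\nabla\hat q,\hat q_1)$ as $\omega\to0$. By
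\eqref{corr}, its block $\nabla Q_A\nabla^\tp$ tends to the positive definite
$(L-1)\times(L-1)$ matrix $P_{\rm b}$ with entries $P(i-j)$. The mixed entries stay
bounded, and $\langle\hat q_1^2\rangle$ diverges. The block inversion formula then gives
\begin{equation}
\label{Qinv}
\lim_{\omega\to0}Q_A^{-1}=\nabla^\tp P_{\rm b}^{-1}\,\nabla\,.
\end{equation}
In the rest of this section $Q_A^{-1}$, $P_A$ and $Y$ denote the limiting matrices.

\subsection{Entanglement hamiltonian}
\label{sec:eh}

We measure positions from the centre of the block, so that site $i$ is at
$s_i=i-(L+1)/2$ and the entangling points are at $\pm L/2$. In lattice units the CFT
weight \cite{ct} is
\begin{equation}
\label{b}
b(s)=\cL\;\frac{\cos(2\pi s/\cL)-\cos\alpha}{\sin\alpha}
\quad\xrightarrow{\;\cL\to\infty\;}\quad\frac{2\pi}L\Big(\frac{L^2}4-s^2\Big)\,.
\end{equation}
It vanishes at $s=\pm L/2$, and its maximum on the real axis is $b_0=b(0)$. In terms of
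$x=1/2+s/L$,
\begin{equation}
\label{beta}
b(s)=L\,\beta(x)\qquad\qquad
\beta(x)=2\pi\,\frac{\sin(\alpha x)\,\sin(\alpha(1-x))}{\alpha\,\sin\alpha}\,.
\end{equation}
The nearest neighbour discretisation of \eqref{cft} is
\begin{equation}
\label{K0}
K_0(q,p)=\frac12\sum_{i=1}^{L-1}b(s_i+\tfrac12)\,(q_{i+1}-q_i)^2
+\frac12\sum_{i=1}^Lb(s_i)\,p_i^2
\equiv\frac12\big(q^\tp M_0\,q+p^\tp N_0\,p\big)\,.
\end{equation}
Its normal modes solve $N_0M_0\,\phi=\lambda^2\phi$. The matrix $N_0M_0$ is similar to a
positive semidefinite Jacobi matrix, and $\|N_0\|\leqslant b_0$, $\|M_0\|<4b_0$. Hence
the modes form a basis and their frequencies satisfy
$0=\lambda_0<\lambda_1<\dots<\lambda_{L-1}<2b_0$.

We also need the weight continued along the vertical lines through the centres of $A$ and
of its complement,
\begin{equation}
b_1(\tau)=b(\ii\tau)\qquad\qquad b_2(\tau)=-\,b(\cL/2+\ii\tau)\,.
\end{equation}
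These functions equal $\cL\,[\cosh(2\pi\tau/\cL)\mp\cos\alpha]/\sin\alpha$. They define two
operators on $L^2(\mathbb R)$, and we set
\begin{equation}
\label{B}
B=B_1\oplus B_2\qquad\qquad
B_j(\tau,\tau')=\frac1{\sqrt{b_j(\tau)}}\;\frac1{2\cosh\pi(\tau-\tau')}\;
\frac1{\sqrt{b_j(\tau')}}\,.
\end{equation}
On the line $B_2$ is absent, and the terms with $j=2$ are to be omitted below. From
$\cos\alpha\geqslant0$ and $\cL\sin\alpha\leqslant2b_0$ we get
\begin{equation}
\label{bbound}
b_2(\tau)\geqslant b_1(\tau)\geqslant b_0\big[1+(\pi\tau/b_0)^2\big]
\end{equation}
and the last inequality is an equality on the line. The Fourier transform of
$1/(2\cosh\pi\tau)$ is $1/(2\cosh(t/2))$, which lies in $(0,1/2]$. Moreover
$\int d\tau/b_1=1-\alpha/\pi$ and $\int d\tau/b_2=\alpha/\pi$. Therefore
\begin{equation}
\label{Bprop}
0\leqslant B\leqslant\frac1{2b_0}\qquad\qquad\Tr B=\frac12\,.
\end{equation}

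Our main result is that, for every $2\leqslant L\leqslant\cL/2\leqslant\infty$, the
massless limits of $M$ and $N$ exist and are given by
\begin{equation}
\label{exact}
\boxed{\;M=M_0\,G(T)\qquad N=G(T)\,N_0\qquad T=\frac{N_0M_0}{(2b_0)^2}\;}
\end{equation}
where
\begin{equation}
\label{G}
G(y)=\sum_{m\geqslant0}c_m\,y^m\qquad\qquad
c_m=\frac{2\,(2b_0)^{2m}}{2m+1}\,\Tr B^{2m+1}\,.
\end{equation}
The entanglement energies are $\varepsilon_k=\lambda_k\,G(\lambda_k^2/4b_0^2)$, which is
the power series of \eqref{main}. By \eqref{Bprop} this series converges, $c_m>0$ and
$c_0=1$. We first prove \eqref{exact} and then extract its large $L$ behaviour.

\paragraph{Normal modes.}
Let $\phi$ be a mode with $\lambda>0$ and define $\chi=b\,\nabla\phi/\lambda$ on the
bonds. As in the lattice model of the chiral current \cite{achp}, we merge sites and
bonds into one lattice $I=\{r\in\frac12\mathbb Z:|r|<L/2\}$. We put $u=\phi$ on the sites,
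$u=-\ii\chi$ on the bonds and $u=0$ outside $I$. The mode equations
$b\,\delta\phi=\lambda\chi$ and $b\,\delta\chi=-\lambda\phi$ become
\begin{equation}
\label{diff}
b(s)\,\delta u(s)=\ii\lambda\,u(s)
\end{equation}
for $s\in I$. This is a three term recurrence, so its solution with $u(-L/2)=0$ is unique
up to a factor.

The key step is to extend \eqref{diff} to complex $s$. Consider
\begin{equation}
U(s)=b(s)\sum_{r\in I}P(s-r)\,u(r)\,.
\end{equation}
This function is rational on the line, and meromorphic with period $\cL$ on the circle.
It has finite limits $U(\pm\ii\infty)$ as ${\rm Im}\,s\to\pm\infty$, because the decay of
$P$ compensates the growth of $b$. By \eqref{PC} its possible poles, modulo $\cL$, are
simple and lie at $r\in I\cup\{\pm L/2\}$, with residue $b(r)\,\delta u(r)/2\pi$. The
residue vanishes at $\pm L/2$ and equals $\ii\lambda\,u(r)/2\pi$ for $r\in I$. By
Liouville's theorem,
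\begin{equation}
U(s)=\text{const}+\frac{\ii\lambda}{2\pi}\sum_{r\in I}C(s-r)\,u(r)\,.
\end{equation}
Applying $b\,\delta$ and using \eqref{PC} again, we find that $U$ solves \eqref{diff} in
the whole complex plane.

The sequence $\ee^{-2\pi\ii r}u(r)$ solves \eqref{diff} with $\lambda\to-\lambda$. Let
$\widetilde U$ be the function built from it in the same way. Then
$\ee^{2\pi\ii s}\,\widetilde U(s)$ solves \eqref{diff}, and so does
\begin{equation}
\label{X}
X(s)=\frac{U(s)+\ee^{2\pi\ii s}\,\widetilde U(s)}2
=b(s)\sum_{r\in I}P(s-r)\,\frac{1+\ee^{2\pi\ii(s-r)}}2\,u(r)\,.
\end{equation}
The function $P(s)(1+\ee^{2\pi\ii s})/2$ is entire. It equals $P(s)$ at the integers,
$\pm\ii/2$ at $s=\pm1/2$ modulo $\cL$, and zero at the other points of $\mathbb Z+1/2$.
Thus $X$ is entire, $X(\pm L/2)=0$, and by \eqref{diff}
\begin{equation}
X(r)=b(r)\sum_{r'\in I,\;r-r'\in\mathbb Z}P(r-r')\,u(r')+\frac\lambda2\,u(r)
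\qquad\quad r\in I\,.
\end{equation}
By uniqueness, $X$ is proportional to $u$ on $I$. Writing
$X(r)=(\sigma+\lambda/2)\,u(r)$ and separating sites from bonds, we obtain
\begin{equation}
\label{sigma}
N_0P_A\,\phi=\sigma\,\phi\qquad\qquad P_{\rm b}\,\chi=\frac\sigma\lambda\,\nabla\phi
\end{equation}
where $\sigma>0$ because $N_0$ and $P_A$ are positive definite. Since
$M_0\phi=\lambda\nabla^\tp\chi$, equations \eqref{Qinv} and \eqref{sigma} give
\begin{equation}
\label{Yphi}
Q_A^{-1}\phi=\frac1\sigma\,M_0\,\phi\qquad\qquad Y\phi=\frac{\lambda^2}{\sigma^2}\,\phi\,.
\end{equation}

For the zero mode $\phi=(1,\dots,1)^\tp$ the sum defining $P_A\phi$ telescopes:
\begin{equation}
(P_A\phi)_i=\frac{C(L/2+s_i)+C(L/2-s_i)}{2\pi}=\frac1{b(s_i)}\,.
\end{equation}
Also $Q_A^{-1}\phi=M_0\phi=0$. Hence the first equation in \eqref{sigma} and both
equations in \eqref{Yphi} hold for this mode too, with $\lambda=0$ and $\sigma=1$.

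\paragraph{Entanglement energies.}
It remains to compute $\sigma$ for $\lambda>0$. We use the following fact, proved in
Appendix~\ref{app:det}. Let $\Psi$ be analytic in the strip $|{\rm Re}\,s|\leqslant1/2$,
with uniform limits $\Psi(\pm\ii\infty)$, and suppose that
$b_j(\tau)\,\delta\Psi(\ii\tau)=\ii\xi\,\Psi(\ii\tau)$ for real $\tau$, with
$|\xi|<2b_0$. Then
\begin{equation}
\label{transmission}
\Psi(+\ii\infty)=\frac{\det(1-\xi B_j)}{\det(1+\xi B_j)}\;\Psi(-\ii\infty)
\end{equation}
and $\Psi(-\ii\infty)=0$ only if $\Psi$ vanishes identically.

The function $U$ has poles in the central strip, but they can be removed by using $X$.
Define
\begin{equation}
\label{W}
W(s)=U(s)-\frac{2\lambda}{\sigma+\lambda/2}\;\frac{X(s)}{1-\ee^{4\pi\ii s}}\,.
\end{equation}
The factor multiplying $X$ has period $1/2$, so $W$ solves \eqref{diff}. The residue of
$1/(1-\ee^{4\pi\ii s})$ at a point of $\frac12\mathbb Z$ is $\ii/4\pi$, so the poles of the
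two terms cancel on $I$. Since $0,\pm1/2\in I$, the function $W$ is analytic for
$|{\rm Re}\,s|\leqslant1/2$. From the first expression in \eqref{X},
\begin{equation}
\label{Wlim}
W(-\ii\infty)=U(-\ii\infty)\qquad\qquad
W(+\ii\infty)=\frac{\sigma-\lambda/2}{\sigma+\lambda/2}\;U(+\ii\infty)\,.
\end{equation}

Let $R_j=\det(1+\lambda B_j)/\det(1-\lambda B_j)$. Applying \eqref{transmission} to $W$,
with $j=1$ and $\xi=\lambda$, gives $W(-\ii\infty)=R_1W(+\ii\infty)$. On the circle
$U(\cL/2+s)$ has no poles in the strip, and \eqref{transmission} with $j=2$ and
$\xi=-\lambda$ gives $U(+\ii\infty)=R_2\,U(-\ii\infty)$. On the line the same relation
holds with $R_2=1$, because $U$ is rational.

These limits do not vanish. Indeed $U\not\equiv0$, since it has poles. On the circle this
implies $U(-\ii\infty)\neq0$, by the statement following \eqref{transmission}. On the line,
$U(-\ii\infty)=0$ would imply $W\equiv0$. By \eqref{W} the rational function $U$ would then
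decay exponentially as ${\rm Im}\,s\to-\infty$, which is impossible. We can therefore
combine the relations above with \eqref{Wlim} to get
\begin{equation}
\label{ratio}
\frac{\sigma-\lambda/2}{\sigma+\lambda/2}=\frac1{R_1R_2}
=\frac{\det(1-\lambda B)}{\det(1+\lambda B)}\,.
\end{equation}

In particular $\lambda/\sigma<2$. The spectrum of $Y$ thus lies in the disk where $f$ is
analytic, and the massless limit of \eqref{MN} exists. By \eqref{Yphi} the entanglement
energy of the mode is $\varepsilon=\log[(\sigma+\lambda/2)/(\sigma-\lambda/2)]$, so
\eqref{ratio} proves \eqref{main}. Equivalently, $f(Y)\phi=\sigma\,G(T)\phi$, and this is
true also for the zero mode because $f(0)=G(0)=1$. Inserting \eqref{sigma} and
\eqref{Yphi} in \eqref{MN}, we find $M\phi=M_0G(T)\phi$ and $NN_0^{-1}\phi=G(T)\phi$ for
every mode. This proves \eqref{exact}.

\paragraph{The coefficients at large $L$.}
For $n=2m+1$, with the convention $\tau_1=\tau_{n+1}=0$,
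\begin{equation}
\Tr B_j^n=\int\frac{d\tau_2\cdots d\tau_n}{\prod_{l=1}^n2\cosh\pi(\tau_l-\tau_{l+1})}
\int\frac{d\tau}{\prod_{l=1}^nb_j(\tau+\tau_l)}\,.
\end{equation}
By H\"older's inequality the inner integral is at most $\int b_j^{-n}d\tau$. Its ratio to
this bound tends to $1$ as $L\to\infty$ at fixed $\tau_l$, because $b_j/L$ is a fixed
function of $\tau/L$. The remaining integral is found by Fourier transform:
$\int\frac{dt}{2\pi}\,(2\cosh\frac t2)^{-n}=2^{-n}(1/2)_m/m!$, where $(a)_m$ is the
Pochhammer symbol. By dominated convergence,
\begin{equation}
\label{cbar}
c_m\leqslant\bar c_m\qquad\lim_{L\to\infty}c_m=\bar c_m\qquad
\bar c_m=\frac{(1/2)_m}{(2m+1)\,m!}\sum_j\int\frac{b_0^{2m}\,d\tau}{b_j(\tau)^{2m+1}}
\end{equation}
where $\bar c_m$ depends only on $\alpha$. On the line
\begin{equation}
\label{cline}
\bar c_m=\frac{(1/2)_m\,(1/2)_{2m}}{m!\;(2m+1)!}=O(m^{-2})\,.
\end{equation}
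Up to normalisation, these are the coefficients found in \cite{ep17} for a long interval
in the half filled fermionic chain. By \eqref{bbound}, on the circle $\bar c_m$ is at most
twice \eqref{cline}. Hence $G$ converges uniformly on $[0,1]$ to
$\bar G(y)=\sum_m\bar c_m\,y^m$, and $\gamma\equiv\bar G(1)-1$ is finite.

On the line, expanding the integrand in powers of $z$ shows that
\begin{equation}
\label{F}
F(z)\equiv\pi z\,\bar G(z^2)=\int_{-\infty}^{\infty}
\bigg(\sqrt{1+\frac z{\cosh t}}-\sqrt{1-\frac z{\cosh t}}\;\bigg)\,dt\,.
\end{equation}
At $z=1$ the integrand is $2\,\ee^{-|t|}/\sqrt{1+\ee^{-2|t|}}$, so
$F(1)=4\log(1+\sqrt2)$. Thus $\gamma=\frac4\pi\log(1+\sqrt2)-1<1/8$ on the line, and
$\gamma<1/4$ on the circle.

\paragraph{Continuum limit.}
The symmetric matrix $S=N_0^{-1/2}\,T\,N_0^{1/2}$ has spectrum in $[0,1)$, where
$0\leqslant G(y)-1\leqslant\gamma y$. Writing \eqref{exact} as
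$N=N_0^{1/2}G(S)N_0^{1/2}$ and $M=4b_0^2\,N_0^{-1/2}S\,G(S)N_0^{-1/2}$, we obtain the
matrix inequalities
\begin{equation}
\label{ineq}
0\leqslant M-M_0\leqslant\gamma\,\frac{M_0N_0M_0}{4b_0^2}\leqslant\gamma M_0\qquad\quad
0\leqslant N-N_0\leqslant\gamma\,\frac{N_0M_0N_0}{4b_0^2}\leqslant\gamma N_0\,.
\end{equation}
In particular $\widehat K_0\leqslant\widehat K_A\leqslant(1+\gamma)\widehat K_0$ for every
$L$.

Now take $\Phi,\Pi\in C^3[0,1]$ and set $q_i=\Phi(x_i)$ and $p_i=\Pi(x_i)/L$, with
$x_i=(i-1/2)/L$. The two sums in \eqref{K0} are trapezoidal and midpoint approximations
of the two terms in \eqref{cft}, with error $O(1/L^2)$. On each bond
$b\,\delta q=\beta\,\Phi'+O(1/L^2)$, and $\beta$ vanishes at the entangling points. Hence
all the entries of $M_0q$ are $O(1/L)$, and $q^\tp M_0N_0M_0\,q=O(1)$. The vector $N_0p$
samples the function $\beta\,\Pi$, so $p^\tp N_0M_0N_0\,p=O(1)$ as well. Since
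$b_0=L\,\beta(1/2)$, the inequalities \eqref{ineq} give
\begin{equation}
\label{limit}
K_A(q,p)=\frac12\int_0^1\beta(x)\,\big[\,\Pi(x)^2+\Phi'(x)^2\,\big]\,dx+O(1/L^2)\,.
\end{equation}
The gradient expansion of \cite{dt} produces an unwanted term proportional to $\Phi^2$ if
the derivatives in $x$ are exchanged with the sum over the diagonals. No such term is
present in the exact quadratic form: by \eqref{exact}, each row of $M$ sums to zero for
every $L$.

\paragraph{Diagonals and sum rules.}
Since $\|T\|\leqslant1$ and $c_m\leqslant\bar c_m$, the series \eqref{exact} for $M/L$ and
$N/L$ converge in norm uniformly in $L$. The limit $L\to\infty$ can thus be taken term by
term. For fixed $m$, the matrices $T^mN_0/b_0$ and $M_0T^m/b_0$ are banded. Their entries in
row $i$ are fixed polynomials in the values of $b/b_0$ within distance $m+1$ of $s_i$,
provided that $b$ is set to zero outside the interval. These values differ by $O(1/L)$
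from
\begin{equation}
w=\frac{\beta(x)}{\max\beta}
\end{equation}
evaluated at $x=x_i$. Replacing them by $w$ turns $T$ into $-w^2\delta^2/4$, and the
$k$-th diagonal of $(-\delta^2)^m$ is $(-1)^k\binom{2m}{m-k}$. We conclude that
$N_{i,i+k}/L-\nu_k(x_i)$ and $M_{i,i+k}/L-\mu_k(x_i)$ tend to zero, uniformly in $i$ and
$k$, where
\begin{equation}
\label{nu}
\nu_k=(-1)^k\beta\sum_{m\geqslant k}\bar c_m\binom{2m}{m-k}\Big(\frac w2\Big)^{2m}
\qquad\quad\mu_k=2\nu_k-\nu_{k-1}-\nu_{k+1}
\end{equation}
and $\nu_{-k}\equiv\nu_k$. On the line $w=4x(1-x)$, and \eqref{cline} gives
\begin{equation}
\label{4F3}
\nu_k=(-1)^k\,\bar c_k\,\beta\,\Big(\frac w2\Big)^{2k}\,
{}_4F_3\!\left(\begin{matrix}k+\frac14,\;k+\frac12,\;k+\frac12,\;k+\frac34\\[2pt]
k+1,\;k+\frac32,\;2k+1\end{matrix}\;;\,w^2\right).
\end{equation}
Both $\mu_k$ and $\nu_k$ have the sign $(-1)^k$, as observed in \cite{dt}. The long range
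couplings are therefore of the same order in $L$ as the local ones.

To prove \eqref{sumrules} we bound the tails. The factors in
$\binom{2m}{m-k}/\binom{2m}{m}=\prod_{j=1}^k\big(1-\frac{2j-1}{m+j}\big)$ are at most
$\ee^{-(2j-1)/2m}$, and $4^{-m}\binom{2m}m\leqslant m^{-1/2}$. Hence, uniformly in $x$,
\begin{equation}
\label{tail}
|\nu_k|\leqslant\text{const}\sum_{m\geqslant1}m^{-5/2}\,\ee^{-k^2/2m}=O(k^{-3})
\qquad\quad k\geqslant1\,.
\end{equation}
The double series over $k$ and $m$ converges absolutely, and summing first over $k$ gives
\begin{equation}
\sum_{k\in\mathbb Z}\nu_k\,\ee^{\ii k\theta}=\beta\;\bar G\big(w^2\sin^2(\theta/2)\big)\,.
\end{equation}
At $\theta=0$ this is the first sum rule. The second follows because $\mu_k$ is a second
difference. For the third, summation by parts yields
\begin{equation}
\sum_{k=1}^{n}k^2\mu_k=-\,\nu_0-2\sum_{k=1}^{n}\nu_k+(n+1)^2\nu_n-n^2\nu_{n+1}
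=-\beta+O(1/n)
\end{equation}
uniformly in $x$. The other combinations considered in \cite{dt} involve differences of
adjacent entries along a diagonal of $M/L$. They vanish as $L\to\infty$ because the
convergence is uniform and $\mu_k$ is continuous.

\subsection{Entanglement spectrum}
\label{sec:spec}

Here we restrict to the infinite line, where $2b_0=\pi L$. With $z_k=\lambda_k/(\pi L)$,
\begin{equation}
\label{epsz}
\varepsilon_k=\pi L\,z_k\,G(z_k^2)\qquad\qquad
0\leqslant\varepsilon_k-\lambda_k\leqslant\gamma\,\frac{\lambda_k^3}{(\pi L)^2}\,.
\end{equation}
The level $\varepsilon_0=0$ is the one found to vanish with $\omega$ in \cite{dt}, where
the labels start from $1$.

To locate the $z_k$, set $y(\theta)=\sin\theta\,\sum_{r\in I}u(r)\,\ee^{-2\ii r\theta}$,
with $u=0$ on the bonds for the zero mode. Equation \eqref{diff} holds on all of
$\frac12\mathbb Z$, because $b(\pm L/2)=0$. Under this Fourier transform $\delta$ becomes
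$2\ii\sin\theta$ and $b$ becomes $\frac\pi{2L}(L^2+\partial_\theta^2)$. Therefore, for
$z=z_k$,
\begin{equation}
\label{SL}
-y''+\frac{L^2z}{\sin\theta}\;y=L^2\,y\qquad\qquad y(0)=y(\pi)=0\,.
\end{equation}
Let $E_1(z)<E_2(z)<\dots$ be the Dirichlet eigenvalues of the operator on the left hand
side. They increase strictly with $z\geqslant0$, and $E_j(0)=j^2$. Only those with
$j\leqslant L$ can take the value $L^2$, each at most once. Since the $z_k$ are $L$
distinct solutions,
\begin{equation}
\label{label}
E_{L-k}(z_k)=L^2\qquad\qquad0\leqslant k\leqslant L-1\,.
\end{equation}

Thus the number of $z_k\geqslant z$ is the number of $E_j(z)\leqslant L^2$. By Weyl's
law (Dirichlet--Neumann bracketing, see \S XIII.15 of \cite{rs}), this number is
$\frac L\pi\int(1-z/\sin\theta)^{1/2}d\theta+o(L)$, the integral being over
$\sin\theta>z$. The integral is continuous and strictly decreasing in $z\in[0,1]$. Using
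\eqref{epsz} and \eqref{F}, we find that the points $(k/L,\varepsilon_k/L)$ converge to the
curve
\begin{equation}
\label{curve}
\frac kL=1-\frac2\pi\int_{\arcsin z}^{\pi/2}\sqrt{1-\frac z{\sin\theta}}\;d\theta
\qquad\quad\frac{\varepsilon_k}L=F(z)\qquad\quad0\leqslant z\leqslant1\,.
\end{equation}
This is the scaling curve sought in \cite{dt}; for its fermionic analogue see
\cite{slepian,ep17}. It ends at $\varepsilon_{L-1}/L\to4\log(1+\sqrt2)$.

The low-lying levels are governed by the two Coulomb barriers in \eqref{SL}. In
Appendix~\ref{app:low} we show that the levels with $\varepsilon_k\leqslant2\pi\eta_*$, for
any fixed $\eta_*>0$, satisfy
\begin{equation}
\label{quant}
\frac{\varepsilon_k}\pi\,\log(4L)-2\arg\Gamma\Big(1+\frac{\ii\,\varepsilon_k}{2\pi}\Big)
=\pi k+O(L^{-\kappa})\qquad\quad\kappa=\frac2{3+2\eta_*}
\end{equation}
where $\arg\Gamma$ is the continuous branch vanishing at $\varepsilon_k=0$. We also show
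that each fixed $k$ belongs to this range for large $L$. Since
$\arg\Gamma(1+\ii\eta)=-\gamma_{\rm E}\,\eta+O(\eta^3)$, with $\gamma_{\rm E}$ Euler's
constant, at fixed $k$
\begin{equation}
\label{low}
\varepsilon_k=\frac{\pi^2k}{\log(4L)+\gamma_{\rm E}}+O\big((\log L)^{-4}\big)\,.
\end{equation}

Leaving out the zero mode, the gaps of the entanglement spectrum are the non vanishing
sums $\sum_{k\geqslant1}n_k\,\varepsilon_k$ with integers $n_k\geqslant0$. The
$\varepsilon_k$ increase with $k$ and $\varepsilon_k/\varepsilon_1\to k$. Hence the ratios
of the gaps to the first one tend to the positive integers, and the multiplicity of $n$ is
its number of partitions. This proves for all $n$ the pattern observed in \cite{dt} for
$n\leqslant6$. A zero mode together with levels proportional to $k$ is the spectrum of a
massless scalar on a segment with Neumann conditions at both ends.

%======================================================================
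\section{Interval at the beginning of the semi-infinite line or of a segment with
Dirichlet b.c.}
\label{sec:dir}

We now impose $\hat q_0=\hat q_\cL=0$ and take $A=\{1,\dots,L\}$ with
$3\leqslant2L+1\leqslant\cL$. The semi-infinite line is the case $\cL=\infty$. In
\S\ref{sec:dcorr} we reduce this problem to the previous one. The consequences for the
entanglement hamiltonian and for its spectrum are drawn in \S\ref{sec:deh} and
\S\ref{sec:dspec}.

\subsection{Correlators}
\label{sec:dcorr}

The normal modes of the chain are $\sin(\pi ni/\cL)$, and therefore
\begin{equation}
\langle\hat q_i\hat q_j\rangle=Q(i-j)-Q(i+j)\qquad\quad
\langle\hat p_i\hat p_j\rangle=P(i-j)-P(i+j)
\end{equation}
where $Q$ and $P$ are the correlators \eqref{corr} of a circle with $2\cL$ sites. Consider
in that circle the doubled block $\{-L,\dots,L\}$. If a matrix $Z$ on this block commutes
with the reflection $i\to-i$, its restriction to the odd vectors has entries
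$Z_{i,j}-Z_{i,-j}$, with $1\leqslant i,j\leqslant L$. Thus $Q_A$ and $P_A$ are the odd
restrictions of the correlation matrices of the doubled block.

Restriction preserves products, inverses and analytic functions. Denoting the quantities
of the doubled block by a tilde, from \eqref{MN} we get
\begin{equation}
\label{image}
M_{i,j}=\widetilde M_{i,j}-\widetilde M_{i,-j}\qquad\qquad
N_{i,j}=\widetilde N_{i,j}-\widetilde N_{i,-j}\,.
\end{equation}
The Dirichlet correlators are continuous at $\omega=0$, so the massless limit of
\eqref{image} is the entanglement hamiltonian of the chain with $\omega=0$.

\subsection{Entanglement hamiltonian}
\label{sec:deh}

By \eqref{image}, the exact formula \eqref{exact} holds also here. The weight $b$, the
operator $B$ and the function $G$ are those of \S\ref{sec:eh} with
$(L,\cL)\to(2L+1,2\cL)$. The matrices $M_0$ and $N_0$ are defined by
\begin{equation}
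\label{K0D}
K_0(q,p)=\frac12\sum_{i=1}^L\Big[\,b(i-\tfrac12)\,(q_i-q_{i-1})^2+b(i)\,p_i^2\,\Big]
\qquad\quad q_0=0\,.
\end{equation}
With the lattice spacing $a=1/(L+1/2)$ and $\alpha=\pi(L+1/2)/\cL$, we have
$b(s)=\beta(as)/a$, where now
\begin{equation}
\label{betaD}
\beta(x)=2\pi\,\frac{\cos(\alpha x)-\cos\alpha}{\alpha\,\sin\alpha}
\quad\xrightarrow{\;\alpha\to0\;}\quad\pi(1-x^2)\,.
\end{equation}

The inequalities \eqref{ineq} are inherited by the restriction. Take
$\Phi,\Pi\in C^3[0,1]$ with $\Phi(0)=\Pi(0)=0$, and set $q_i=\Phi(ia)$ and
$p_i=a\,\Pi(ia)$. The two terms in \eqref{K0D} are midpoint approximations on
$[0,1-a/2]$ and on $[a/2,1]$, and the omitted pieces of the integrals are $O(a^2)$.
Thanks to the conditions at $x=0$, the estimates on $M_0q$ and $N_0p$ of \S\ref{sec:eh}
apply unchanged. Hence \eqref{limit} holds with the weight \eqref{betaD}, again with error
$O(1/L^2)$.

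This also fixes the form of the energy density. In \cite{dt} the result on the
semi-infinite line is written with $-\Phi\,\Phi''$ in place of $\Phi'^2$. The two
expressions differ by a total derivative, but they are not equivalent under the weight
$\beta=\pi(1-x^2)$, since
\begin{equation}
-\int_0^1\beta\,\Phi\,\Phi''\,dx=\int_0^1\beta\,\Phi'^2\,dx
+\pi\bigg[\int_0^1\Phi^2\,dx-\Phi(1)^2\bigg]\,.
\end{equation}
The lattice entanglement hamiltonian converges to the expression containing $\Phi'^2$.

As for the diagonals, let $\nu_k$ and $\mu_k$ be given by \eqref{nu} with the weight
\eqref{betaD}. On the semi-infinite line this means \eqref{4F3} with $w=1-x^2$ and
$\beta=\pi w$. The convergence in \S\ref{sec:eh} is uniform in both indices, so it can be
applied to both terms in \eqref{image}. For fixed $k$, and uniformly in $i$,
\begin{equation}
\frac{M_{i,i+k}}L=\mu_k(ia)-\mu_{2i+k}(ia)+o(1)\qquad
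\frac{N_{i,i+k}}L=\nu_k(ia)-\nu_{2i+k}(ia)+o(1)\,.
\end{equation}
By \eqref{tail} the image terms are $O(i^{-3})$. They disappear when $ia\to x>0$, which
proves \eqref{profiles} and \eqref{sumrules} for these geometries. At fixed $i$ they tend to
the constants $\mu_{2i+k}(0)$ and $\nu_{2i+k}(0)$. This boundary layer explains the
exceptional behaviour of the first site noticed in \cite{dt}.

\subsection{Entanglement spectrum}
\label{sec:dspec}

By the oscillation theorem for Jacobi matrices, the $k$-th mode of the doubled block
changes sign $k$ times. Its parity is therefore $(-1)^k$, and the Dirichlet spectrum
consists exactly of the odd levels:
\begin{equation}
\label{odd}
\varepsilon_j=\tilde\varepsilon_{2j-1}\qquad\qquad1\leqslant j\leqslant L\,.
\end{equation}

On the semi-infinite line we can use the results of \S\ref{sec:spec} for $2L+1$ sites. The
points $(j/L,\varepsilon_j/L)$ converge to the curve \eqref{curve} with $F$ replaced by
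$2F$, which accounts for the factor $2$ between the two spectra found in \cite{dt}. For
fixed $j$, equations \eqref{low} and \eqref{odd} give
\begin{equation}
\varepsilon_j=\frac{\pi^2\,(2j-1)}{\log(8L)+\gamma_{\rm E}}+O\big((\log L)^{-4}\big)\,.
\end{equation}
The gap ratios again tend to the positive integers. The multiplicity of $n$ is now the
number of its partitions into odd parts, which by Euler's identity equals the number of
its partitions into distinct parts. This is the counting reported in \cite{dt}. It is the
spectrum of a massless scalar with one Dirichlet and one Neumann end, which confirms that
the entangling point acts as a Neumann boundary.

%======================================================================
\section{Conclusions}
\label{sec:concl}

We have obtained the entanglement hamiltonian of a block in the massless harmonic chain
at finite size, in four geometries. By \eqref{exact} it is determined by the nearest
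neighbour discretisation of the CFT expression and by the ratio of determinants
\eqref{main}. The CFT normalisation is exact on the lattice, because $\Tr B=1/2$. The
higher traces of $B$ generate the long range couplings \eqref{nu}, which survive at large
$L$ but contribute only $O(1/L^2)$ on smooth configurations. The conjectures
\eqref{profiles} and \eqref{sumrules} of \cite{dt} follow from this solution, and so do the
scaling curve and the degeneracies of the spectrum observed there.

The continuum limit has been established for the quadratic form on smooth
configurations, with $\omega\to0$ taken before $L\to\infty$. We have not studied the
convergence of the modular flow, or the regime of finite $\omega L$, where one could make
contact with \cite{af}. Blocks covering more than half of a finite chain are also not
included. Finally, the derivation of \eqref{main} relies mainly on the Cauchy form
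\eqref{PC} of the correlator. It would be interesting to apply it to the fermionic chains
with a commuting operator \cite{ep17,ep18,bbepv}.

%======================================================================
\appendix
\section{Difference equation in a strip and Fredholm determinants}
\label{app:det}

Here we prove \eqref{transmission}. Ratios of determinants of kernels of the type
\eqref{B} are familiar from the sinh-Gordon and mKdV hierarchies, and the rank one
argument below is standard in that context \cite{tw}.

Write $v=1/b_j$, $\psi(\tau)=\Psi(\ii\tau)$ and $\Psi_\pm=\Psi(\pm\ii\infty)$. We
integrate $\Psi(s)$ and $\pi\cot[\pi(s-\ii\tau)]\,\Psi(s)$ around the rectangle
$|{\rm Re}\,s|\leqslant1/2$, $|{\rm Im}\,s|\leqslant h$, and let $h\to\infty$. On both
vertical sides $s=\pm1/2+\ii\tau'$ the cotangent equals $\ii\tanh\pi(\tau-\tau')$, so these
sides involve only $\delta\Psi(\ii\tau')=\ii\xi\,v(\tau')\psi(\tau')$. On the upper and lower
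sides the cotangent tends to $-\ii$ and $+\ii$ respectively. Cauchy's theorem gives
\begin{align}
\label{A1}
\Psi_+&=\Psi_--\xi\int\psi(\tau')\,v(\tau')\,d\tau'\\
\psi(\tau)&=\frac{\Psi_++\Psi_-}2-\frac\xi2\int\tanh\pi(\tau-\tau')\;\psi(\tau')\,v(\tau')\,d\tau'\,.
\end{align}
Eliminating $\Psi_+$ we get $(1+\xi J)\,\psi=\Psi_-$. Here $J$ is the integral operator,
with respect to the finite measure $v\,d\tau$, with the bounded kernel
\begin{equation}
J(\tau,\tau')=\frac{1+\tanh\pi(\tau-\tau')}2
=\frac{\ee^{\pi(\tau-\tau')}}{2\cosh\pi(\tau-\tau')}\,.
\end{equation}

The exponentials cancel in each determinant $\det[J(\tau_l,\tau_{l'})]$ of the Fredholm
series. Hence the Fredholm determinant of the kernel $\xi J$ is $\det(1+\xi B_j)$, which
does not vanish by \eqref{Bprop}. It follows that $\psi=\Psi_-\,(1+\xi J)^{-1}1$, where $1$
is the constant function. In particular $\Psi_-=0$ implies $\Psi\equiv0$.

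Next, $J(\tau,\tau')-1=-J(\tau',\tau)$. The Fredholm determinant of the kernel
$\xi\,[J(\tau,\tau')-1]$ is therefore $\det(1-\xi B_j)$. This kernel is a rank one
perturbation of $\xi J$, and the multiplicativity of Fredholm determinants gives
\begin{equation}
\frac{\det(1-\xi B_j)}{\det(1+\xi B_j)}
=1-\xi\int\big[(1+\xi J)^{-1}1\big](\tau)\;v(\tau)\,d\tau\,.
\end{equation}
Multiplying by $\Psi_-$ and comparing with \eqref{A1}, we obtain \eqref{transmission}.

%======================================================================
\section{Quantisation of the low-lying levels}
\label{app:low}

Here we derive \eqref{quant}. In terms of $t=L\theta$ and $\eta=Lz/2=\lambda/2\pi$,
equation \eqref{SL} reads
\begin{equation}
\frac{d^2y}{dt^2}+(1-V)\,y=0\qquad\qquad V(t)=\frac{2\eta}{L\sin(t/L)}\,.
\end{equation}
For any $\eta\in[0,\eta_*]$ take the solution with $y\sim t$ at the origin. Its Pr\"ufer
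angle, defined by $\tan\varphi=y/y'$ and $\varphi(0)=0$, is continuous in $\eta$ and
satisfies
\begin{equation}
\label{prufer}
\varphi'=1-V\sin^2\varphi\qquad\qquad0\leqslant\varphi(t)\leqslant t\,.
\end{equation}
By \eqref{label}, $\eta_k=\lambda_k/2\pi$ is the unique value of $\eta$ for which $y$ is an
eigenfunction with $L-k-1$ interior zeros. Since $V$ is symmetric about $t=\pi L/2$, this is
equivalent to
\begin{equation}
\label{mid}
\varphi(\pi L/2)=\frac\pi2\,(L-k)\,.
\end{equation}
We estimate the left hand side. All the bounds are uniform in $\eta\in[0,\eta_*]$.

On $(0,\pi L/2]$ the potential is decreasing and $V\leqslant\pi\eta/t$. By \eqref{prufer},
$\cos2\varphi=\frac12(\sin2\varphi)'+V\sin^2\varphi\,\cos2\varphi$. An integration by parts
then bounds $\big|\int_{t_0}^tV\cos2\varphi\,\big|$ by $V(t_0)+\int_{t_0}^tV^2$. Therefore, for
$1\leqslant t_0\leqslant t\leqslant\pi L/2$,
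\begin{equation}
\label{outer}
\varphi(t)-\varphi(t_0)=t-t_0-\frac12\int_{t_0}^tV(t')\,dt'+O(1/t_0)\,.
\end{equation}

The same estimate holds, for all $t\geqslant t_0$, for the angle $\varphi_{\rm c}$ of the
Coulomb potential $V_{\rm c}=2\eta/t$. It shows that
$\varphi_{\rm c}(t)-t+\eta\log(2t)$ converges uniformly in $\eta$, with error $O(1/t)$. The
limit is thus continuous in $\eta$, and it vanishes at $\eta=0$. The regular Coulomb wave
function and its derivative are asymptotic to the sine and the cosine of
$t-\eta\log(2t)+\arg\Gamma(1+\ii\eta)$ (see \S33.2, \S33.10 and \S33.11 of \cite{dlmf}). This
identifies the limit modulo $\pi$, and continuity fixes the branch:
\begin{equation}
\label{coulomb}
\varphi_{\rm c}(t_0)=t_0-\eta\log(2t_0)+\arg\Gamma(1+\ii\eta)+O(1/t_0)\,.
\end{equation}

For $t\leqslant t_0$ we compare the two angles. We have $V-V_{\rm c}=O(t/L^2)$, and from
\eqref{prufer}
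\begin{equation}
|\varphi'-\varphi_{\rm c}'|\leqslant|V-V_{\rm c}|
+V_{\rm c}\,\min(2t,1)\,|\varphi-\varphi_{\rm c}|\,.
\end{equation}
Since $\int_0^{t_0}V_{\rm c}\min(2t,1)\,dt=2\eta\,[1+\log(2t_0)]$, Gronwall's inequality
gives $\varphi(t_0)-\varphi_{\rm c}(t_0)=O(t_0^{2+2\eta_*}/L^2)$. Finally,
\begin{equation}
\frac12\int_{t_0}^{\pi L/2}V\,dt=-\eta\log\tan\frac{t_0}{2L}
=\eta\log\frac{2L}{t_0}+O(t_0^2/L^2)\,.
\end{equation}
Choosing $t_0=L^\kappa$ with $\kappa=2/(3+2\eta_*)$, and combining these estimates with
\eqref{outer} and \eqref{coulomb}, we find
\begin{equation}
\label{phase}
\varphi(\pi L/2)=\frac{\pi L}2-\eta\log(4L)+\arg\Gamma(1+\ii\eta)+O(L^{-\kappa})\,.
\end{equation}

Equations \eqref{mid} and \eqref{phase} give \eqref{quant} with $\lambda_k$ in place of
$\varepsilon_k$. By \eqref{epsz}, replacing $\lambda_k$ with $\varepsilon_k$ changes the left
hand side of \eqref{quant} only by $O(L^{-2}\log L)$. For fixed $k$ and large $L$, the phase
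\eqref{phase} equals $\pi L/2$ at $\eta=0$ and is smaller than $\pi(L-k)/2$ at
$\eta=\eta_*/2$. By continuity $\eta_k<\eta_*/2$, so \eqref{quant} applies to every fixed
$k$.

%======================================================================
\end{document}
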